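# Order and conjugacy are undecidable for automata of linear activity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Invertible Mealy automata describe automorphisms of a rooted tree. Sidki classified them by the growth of their activity, and several basic decision problems are known to be solvable when the activity is bounded. We settle these problems for polynomial activity. Treating the states one layer at a time, as Douéneau-Tabot, Filiot and Gastin do for registers, we decide whether an automaton of polynomial activity generates a finite group. We then show that two layers of registers can simulate a Turing machine. It follows that order and conjugacy are undecidable for automorphisms of linear activity, over every alphabet with at least two letters. In particular, the group of all finite-state automorphisms has an undecidable conjugacy problem. Over a suitable alphabet, level-transitivity is undecidable as well.

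## 1 Introduction

Mealy automata are among the oldest models of transducers. They read a word from left to right and replace each letter by one letter. When every state acts bijectively, the states generate a group of automorphisms of the tree of words, called an *automaton group*. Such groups provide simple examples of infinite torsion groups and of groups of intermediate growth. Their finite description also raises many algorithmic questions, collected by Grigorchuk, Nekrashevych and Sushchanskii [GNS00].

**Decision problems.** The *order problem* asks whether an automorphism has finite order. The *transitivity problem* asks whether it acts transitively on every level of the tree. The *conjugacy problem* asks whether two automorphisms are conjugate in a prescribed group. Finally, the *finiteness problem* asks whether the states of an automaton generate a finite group.

Gillibert [Gil18] and Bartholdi and Mitrofanov [BM20] proved that the order problem is undecidable for unrestricted automata. Šunić and Ventura [ŠV12] built automaton groups with undecidable conjugacy problem. Transitivity is decidable over two letters, see [Ste06]. To our knowledge, transitivity over general alphabets has remained open, and so has conjugacy in the group of *all* finite-state automorphisms.

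**Polynomial activity.** The *activity* of an automorphism counts the words of length $n$ below which it acts nontrivially. Sidki [Sid00] showed that it grows either polynomially or exponentially. For bounded activity, Bondarenko, Bondarenko, Sidki and Zapata [BBSZ13] decide order, and conjugacy in the groups of bounded, finite-state and arbitrary automorphisms. Bondarenko and Wächter [BW21] decide finiteness and transitivity. Bartholdi and Mitrofanov [BM20] ask what becomes of the order problem when the activity is linear or polynomial; see also [BGKP18].

**Layers of registers.** For finiteness, our starting point is the analysis of streaming string transducers by Douéneau-Tabot, Filiot and Gastin [DFG20]. They show that polynomial growth allows the registers to be arranged in *layers*. Data may be copied from one layer to another in a fixed direction, but is never duplicated inside a layer. One can then reason on a single copyless layer and regard the layers already treated as given.

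The states of an automaton of polynomial activity are arranged in the same way. Our first result applies this induction: *finiteness is decidable for automata of polynomial activity of any degree*. The step for one layer is close to the work of D'Angeli, Rodaro and Wächter [DRW] on activity that is bounded relative to a finite subsemigroup. We give a short direct proof.

**Undecidability with two layers.** Linear activity provides a constant register that feeds a copyless layer. We show that such a machine is universal if it can cut its registers in halves and test their parities.

This gives our main result: *order, conjugacy and transitivity are undecidable for automorphisms of linear activity*. The first two statements hold over every alphabet with at least two letters. By the results quoted above, linear activity cannot be replaced by bounded activity.

The idea of storing a configuration in a first-return map, with counters as exponents, comes from [BM20]; see also [Gil18]. Polynomial activity creates two obstacles. A counter cannot be doubled in one step, and a state that persists must do so along one predetermined branch of the tree. Our simulation therefore never duplicates a counter. It computes by changing the order in which an orbit visits a fixed set of letters.

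**Outline.** Section 2 recalls the definitions. Section 3 introduces layers and solves the finiteness problem. Section 4 presents halving machines, and Section 5 translates them into automata of linear activity. Two standard lemmas are proved in the appendix.

## 2 Preliminaries

Let $X$ be a finite alphabet with at least two letters. We write $\mathbb Z_n$ for the integers modulo $n$. The expression $[P]$ equals $1$ if $P$ holds and $0$ otherwise.

**Automorphisms and automata.** The group $\mathrm{Aut}(X^*)$ consists of the bijections of $X^*$ that preserve lengths and prefixes. The image of $v$ under $g$ is written $v^g$, and products are read from left to right. The *section* $g|_v$ is defined by $(vu)^g=v^g\,u^{g|_v}$. It satisfies
$$(gh)|_v=g|_v\;h|_{v^g}.\tag{1}$$
The *root permutation* of $g$ is its action on $X$. An automorphism can be defined recursively by its root permutation and its sections at letters. We identify a permutation of $X$ with the automorphism that applies it to the first letter only.

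**Definition 1.** An *automaton* is a finite set $Q\subseteq \mathrm{Aut}(X^*)$ that contains $1$ and is closed under sections. It is given by the table of its root permutations and sections at letters. Its elements are its *states*, and its *group* is $\langle Q\rangle$. An automorphism is *finite-state* if it belongs to some automaton.

Products, inverses and equality of finite-state automorphisms are computable by the usual product and minimization constructions.

**Definition 2.** The *activity* of $g$ is $\alpha_g(n)=|\{v\in X^n : g|_v\ne1\}|$. We denote by $\mathrm{Pol}_d(X)$ the set of finite-state $g$ with $\alpha_g(n)=O(n^d)$. An automaton has *polynomial activity* if it is contained in some $\mathrm{Pol}_d(X)$. The cases $d=0$ and $d=1$ are called *bounded* and *linear*.

Call a subgroup $\Gamma\le\mathrm{Aut}(X^*)$ *saturated* if it is closed under sections and contains every automorphism with trivial root permutation whose sections at letters lie in $\Gamma$. We have
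$$\alpha_{gh}\le\alpha_g+\alpha_h,\qquad \alpha_{g^{-1}}=\alpha_g,\qquad \alpha_g(n+1)=\sum_{x\in X}\alpha_{g|_x}(n).$$
Hence $\mathrm{Pol}_d(X)$ is a saturated group.

**Example 3.** Over $\{0,1\}$, let $t$ exchange the two letters, with $t|_0=1$ and $t|_1=t$. This automorphism increments binary numbers and has activity $1$. Since $t^2$ fixes both letters and has both sections equal to $t$, we get for all $n\in\mathbb Z$
$$t^n|_0=t^{\lfloor n/2\rfloor},\qquad t^n|_1=t^{\lceil n/2\rceil}.$$

**Return maps.** Suppose that the letter $x$ lies on a cycle of length $\ell$ of the root permutation of $g$. The *return map* at $x$ is
$$\mathrm{ret}(g,x)=g^\ell|_x=g|_x\;g|_{x^g}\cdots g|_{x^{g^{\ell-1}}}.$$
Return maps at two letters of the same cycle are conjugate. The next lemma is proved in Appendix A.

**Lemma 4.** *Let $g,h\in\mathrm{Aut}(X^*)$.*

1. *The order of $g$ is finite if and only if all its return maps have finite order. In that case it is a multiple of $\ell\cdot\mathrm{ord}(\mathrm{ret}(g,x))$ whenever $x$ lies on a cycle of length $\ell$.*
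2. *If $g$ is transitive on $X$ and $\mathrm{ret}(g,x)$ is transitive on $X^n$, then $g$ is transitive on $X^{n+1}$.*
3. *Let $g,h$ belong to a saturated group $\Gamma$ and have the same root permutation. Suppose that every cycle contains a letter $x$ such that $\mathrm{ret}(g,x)$ and $\mathrm{ret}(h,x)$ are conjugate in $\Gamma$. Then $g$ and $h$ are conjugate in $\Gamma$.*

We say that $g$ is *level-transitive* if $\langle g\rangle$ is transitive on $X^n$ for every $n$.

## 3 Layers and the finiteness problem

The goal of this section is the following result.

**Theorem 5.** *Given an automaton of polynomial activity, it is decidable whether its group is finite.*

We first state the counterpart of the layered transducers of [DFG20].

**Definition 6.** A *layering* of an automaton is a partition $Q=\{1\}\uplus S_1\uplus\dots\uplus S_h$ such that, for every $s\in S_i$:

- all sections of $s$ belong to $\{1\}\cup S_1\cup\dots\cup S_i$;
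- at most one letter $x$ satisfies $s|_x\in S_i$.

The second condition says that each layer is copyless. The next observation goes back to Sidki [Sid00], and corresponds to the absence of heavy cycles in [DFG20].

**Lemma 7.** *An automaton of polynomial activity has a computable layering.*

*Proof.* Consider the graph on $Q\setminus\{1\}$ with edges $q\to q|_x$. Take its strongly connected components as layers, in reverse topological order. Suppose that two different letters lead from $s$ into its own component. Then $s|_u=s|_{u'}=s$ for two words $u,u'$ with different first letters. The words $uu'$ and $u'u$ are distinct and have the same length. Hence $\alpha_s(n|uu'|)\ge2^n$, a contradiction. ∎

Fix a layer $S=S_i$. Let $Q'=\{1\}\cup S_1\cup\dots\cup S_{i-1}$, $K=\langle Q'\rangle$ and $G=\langle Q'\cup S\rangle$. We summarize the action of $G$ along the orbit of a word $v$ by the subgroup
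$$H_v=\{g|_v : g\in G,\ v^g=v\}.$$
This summary plays the role of a crossing sequence. An element fixes $vx$ if and only if it fixes $v$ and its section at $v$ fixes $x$. Therefore
$$H_{vx}=\{h|_x : h\in H_v,\ x^h=x\},\qquad |(vx)^G|=|v^G|\cdot|x^{H_v}|.\tag{2}$$

**Lemma 8.** *If $K$ is finite, one can compute an upper bound $M$ on the number of distinct subgroups $H_v$.*

*Proof.* Consider the graph on the orbit $v^G$ that has, for each vertex $u$ and each $q\in Q'\cup S$, an edge $u\to u^q$ labelled by $q|_u$. Call an edge *special* if its label lies in $S$. The other labels lie in $K$. A state of $Q'$ gives no special edge. A state of $S$ gives at most one, because the layer is copyless. So there are at most $|S|$ special edges.

Choose a spanning tree. By Schreier's lemma, the stabilizer of $v$ is generated by the elements read along closed walks that consist of a simple path in the tree, one edge, and another simple path in the tree. Such a walk crosses special edges at most $2|S|+1$ times. By (1), the section at $v$ of the corresponding element is the product of the labels along the walk, inverted on backward edges. Thus $H_v$ is generated by a subset of the finite computable set
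$$B=K\bigl((S\cup S^{-1}\cup\{1\})K\bigr)^{2|S|+1}.$$
Take $M=2^{|B|}$. ∎

**Lemma 9.** *If $K$ is finite, then $G$ is finite if and only if all its orbits on $X^*$ have size at most $|X|^M$.*

*Proof.* A finitely generated group has finitely many subgroups of index at most $|X|^M$. The stabilizers of all words have trivial intersection. So if the orbits satisfy the bound, then $G$ is finite.

Conversely, suppose that the orbit of $x_1\cdots x_n$ is larger, and put $v_i=x_1\cdots x_{i-1}$. By (2), more than $M$ indices $i$ satisfy $|x_i^{H_{v_i}}|\ge2$. Two of them, say $i<j$, satisfy $H_{v_i}=H_{v_j}$. By (2) again, the orbit of $v_i(x_i\cdots x_{j-1})^p$ has size at least $2^p$ for all $p$. Hence $G$ is infinite. ∎

*Proof of Theorem 5.* Process the layers in increasing order, starting from the trivial group. When $K$ is known to be finite, run two procedures in parallel. The first enumerates $G$ and stops if the enumeration closes up. The second searches for an orbit larger than $|X|^M$. By Lemma 9, exactly one of them stops. If $G$ is infinite, so is $\langle Q\rangle$. Otherwise, continue with the next layer. ∎

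## 4 Halving machines

We now describe the register machines that linear activity can simulate. In view of Example 3, their basic operation cuts each register in two halves.

**Definition 10.** A *halving machine* with $r\ge1$ registers has $2r+2$ *pieces*: the pairs $(i,0)$ and $(i,1)$ for $1\le i\le r$, and two symbols $\oplus$ and $\ominus$. For each $\rho\in\mathbb Z_2^r$ it has a *routing map* $R_\rho$ from the pieces to $\{1,\dots,r\}$.

A *configuration* is a tuple of integers $C=(x_1,\dots,x_r;k)$ with $x_1+\dots+x_r=0$. Its *parity vector* is $\rho=(x_i\bmod2)_i$. The values of the pieces in $C$ are
$$(i,0)\mapsto\lfloor x_i/2\rfloor,\qquad (i,1)\mapsto\lceil x_i/2\rceil,\qquad \oplus\mapsto k,\qquad\ominus\mapsto-k.$$
The configuration is *halting* if $x_1$ is odd. Otherwise its *successor* is $(x'_1,\dots,x'_r;k)$, where $x'_i$ is the sum of the values of the pieces that $R_\rho$ sends to $i$. The sum of the registers remains zero. The *trace* of a run is its sequence of parity vectors.

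Each piece is used exactly once, so the registers form a copyless layer. This layer is fed by the constant $k$.

**Remark 11.** If $k=0$, then $\sum_i|x_i|$ never increases, and halting is decidable. The constant is therefore essential.

We shall simulate a deterministic automaton with two one-way heads. Its *tape* is an infinite binary word with finitely many $1$'s, and both heads start on the first cell. It has three terminal states $\mathsf{acc}$, $\mathsf{rej}$ and $\mathsf{err}$. Every other state designates one head, reads the bit under it, moves it one cell to the right, and chooses the next state from this bit.

The following lemma is the classical verification of computation histories with two heads, see [Ros66]. It is proved in Appendix B.

**Lemma 12.** *There exist disjoint sets $\mathrm{Acc},\mathrm{Rej}\subsete\mathbb N$ that no decidable set separates, a two-head automaton $\mathcal D$, and a computable map $n\mapsto u_n\in\{0,1\}^*$ such that:*

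- *$\mathcal D$ reaches a terminal state on every tape with prefix $u_n$;*
- *$n\in\mathrm{Acc}$ (resp. $n\in\mathrm{Rej}$) if and only if it reaches $\mathsf{acc}$ (resp. $\mathsf{rej}$) on some such tape.*

A halving machine can read the binary digits of a register, but it destroys them while doing so. As in the removal of bounded copies in [DFG20], we prepare all the required copies in advance. Here two suffice, so we store twice the number that encodes the tape. The constant $k$ lets us try all tapes in turn.

**Proposition 13.** *There exist a halving machine and computable configurations $C(n,\varphi)$, for $n\in\mathbb N$ and $\varphi\in\{0,1\}$, such that:*

- *if $n\in\mathrm{Acc}$, the runs from $C(n,0)$ and $C(n,1)$ both halt and have the same trace;*
- *if $n\in\mathrm{Rej}$, the run from $C(n,0)$ halts and the run from $C(n,1)$ is infinite.*

*Proof.* The *control states* are those of $\mathcal D$, together with $\mathsf{start}$, $\mathsf{test}$ and $\mathsf{halt}$. Each has its own register, and that of $\mathsf{halt}$ is $x_1$. There are five further registers: two tape registers $y_1,y_2$, a reserve $z$, a flag $F$, and a bank.

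The register of the current control state holds $1$, and the other control registers hold $0$. Hence the parity vector determines the control state. To change it, the machine routes both halves of the current control register to the new one. Unless stated otherwise, both halves of a register return to that register, and both $\oplus$ and $\ominus$ go to the bank. The rules are as follows.

- In $\mathsf{start}$, send one half of $z$ to $y_1$ and the other to $y_2$. Enter the initial state of $\mathcal D$.
- In a nonterminal state of $\mathcal D$ that designates head $i$, use the parity of $y_i$ as the bit read and change state accordingly. Keep the lower half of $y_i$ in $y_i$, and send the upper half to $z$.
- In $\mathsf{err}$, send $\oplus$ and all halves of $y_1,y_2$ to $z$. Enter $\mathsf{start}$.
- In $\mathsf{acc}$, enter $\mathsf{halt}$.
- In $\mathsf{rej}$, send the upper half of $F$ to the bank. Enter $\mathsf{test}$.
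- In $\mathsf{test}$, enter $\mathsf{halt}$ if $F$ is even, and stay in $\mathsf{test}$ otherwise.

The routing is arbitrary on the remaining parity vectors.

Read binary words with the least significant bit first, and let $L_0$ be the value of $u_n$. The configuration $C(n,\varphi)$ has control state $\mathsf{start}$ and
$$y_1=y_2=0,\qquad z=2L_0,\qquad F=2\varphi,\qquad k=2^{|u_n|+1}.$$
The bank holds $-(2L_0+2\varphi+1)$, so the sum is zero.

Suppose that the machine is in $\mathsf{start}$ with $y_1=y_2=0$ and $z=2L$. After one step, $y_1=y_2=L$. It then simulates $\mathcal D$ on the binary expansion of $L$, and $y_1+y_2+z$ remains equal to $2L$. If $\mathcal D$ reaches $\mathsf{err}$, the machine returns to $\mathsf{start}$ with $y_1=y_2=0$ and $z=2L+k$. So it tries the numbers $L_0+i\,2^{|u_n|}$ for $i=0,1,\dots$. Their expansions are exactly the tapes with prefix $u_n$.

If $n\in\mathrm{Acc}$, some trial reaches $\mathsf{acc}$ and none reaches $\mathsf{rej}$. Both runs halt. Throughout, they differ only by $2$ in the flag and by $-2$ in the bank, so their traces coincide. If $n\in\mathrm{Rej}$, both runs reach $\mathsf{test}$ with $F=\varphi$, and only the run with $\varphi=0$ halts. ∎

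## 5 Undecidability for linear activity

We can now state our main theorem. An element of an automaton group is given as a product of states and their inverses.

**Theorem 14.** *For every alphabet $Y$ with at least two letters, there is an automaton of linear activity over $Y$ whose group $G$ satisfies:*

1. *it is undecidable whether a given element of $G$ has finite order;*
2. *for every group $\Gamma$ with $\mathrm{Pol}_1(Y)\le\Gamma\le\mathrm{Aut}(Y^*)$, it is undecidable whether two given elements of $G$ are conjugate in $\Gamma$.*

*Moreover, over a suitable alphabet:*

3. *there is an automaton of linear activity in whose group it is undecidable whether a given element is level-transitive;*
4. *there is an automaton of linear activity whose group has an undecidable conjugacy problem.*

Item 2 applies to each $\mathrm{Pol}_d(Y)$ with $d\ge1$, to the group of all finite-state automorphisms, and to $\mathrm{Aut}(Y^*)$.

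We shall encode each configuration $C$ of a halving machine by an automorphism $w(C)$, so that taking a return map performs one step of the machine.

### 5.1 Construction of the automaton

Fix a halving machine with $r$ registers. Put $m=r+2$ and choose a power of two $N>2m+2$. The automaton will be
$$Q=\{1,\ p_0,\dots,p_m,\ a,\ t,\ e\},$$
where the $p_i$ are permutations of the alphabet. For $C=(x_1,\dots,x_r;k)$ we set
$$w(C)=a\,p_0\,P_1\,p_1\,P_2\cdots p_{m-1}\,P_m\,p_m,\tag{3}$$
where $P_i=t^{x_i}$ for $i\le r$, $P_{r+1}=e^k$ and $P_{r+2}=e^{-k}$. We number the $2m+2$ factors of (3) from $1$ to $2m+2$.

**The alphabet.** Let
$$X=\mathbb Z_4\times\mathbb Z_2\times\mathbb Z_N\times\mathbb Z_2^r\times\mathbb Z_N .$$
The coordinates of a letter $(\theta,\varepsilon,\nu,b,s)$ are its *round*, *bit*, *name*, *buffer* and *slot*. We combine the bit and the name into the *track* $j=2\nu+\varepsilon\in\{0,\dots,2N-1\}$, and write the letter as $(\theta,j,b,s)$. Tracks are incremented modulo $2N$. Put $o_j=(0,j,0,0)$.

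**The states $t$, $e$ and $a$.** All sections at letters that are not listed below are trivial.

- The root permutation of $t$ flips the bit $\varepsilon$, and $t|_{o_1}=t$.
- The root permutation of $e$ is trivial, $e|_{o_0}=e$ and $e|_{o_1}=t$.
- The root permutation of $a$ is trivial, $a|_{o_{2(m+1+i)}}=p_i$ for $0\le i\le m$, and $a|_{o_{2(2m+2)}}=a$.

We have $\alpha_t(n)=1$, $\alpha_a(n)\le m+2$ and $\alpha_e(n)=n+1$. Thus $Q$ has linear activity, whatever the permutations $p_i$ are. As in Example 3, for all $n\in\mathbb Z$,
$$t^n|_{o_0}=t^{\lfloor n/2\rfloor},\quad t^n|_{o_1}=t^{\lceil n/2\rceil},\quad e^n|_{o_0}=e^n,\quad e^n|_{o_1}=t^n.\tag{4}$$
The sections of $t^n$ and $e^n$ at all other letters are trivial.

The state $a$ has finite order. Indeed, $a^{|X|!}$ has a trivial root permutation, and each of its sections at letters is either itself or $1$.

**Items and bins.** For each $\rho\in\mathbb Z_2^r$ we attach a formal *item* to certain tracks $j=2\nu+\varepsilon$.

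| Track | Item |
|---|---|
| $1\le\nu\le r$ | the piece $(\nu,\ \varepsilon+\rho_1+\dots+\rho_{\nu-1}\bmod2)$ |
| $\nu=r+1$ | the symbol $P_{r+1}$ if $\varepsilon=0$, the piece $\oplus$ if $\varepsilon=1$ |
| $\nu=r+2$ | the symbol $P_{r+2}$ if $\varepsilon=0$, the piece $\ominus$ if $\varepsilon=1$ |
| $\nu=m+1+i$ with $0\le i\le m$, and $\varepsilon=0$ | the symbol $p_i$ |
| $\nu=2m+2$ and $\varepsilon=0$ | the symbol $a$ |

Every piece, and every listed symbol, occurs on exactly one track. In a configuration, the *content* of a piece of value $n$ is $t^n$. The content of a symbol is the automorphism that it names.

We assign to each track a *bin* $\beta_\rho(j)\in\{0,\dots,2m+2\}\subseteq\mathbb Z_N$. A track without item has bin $0$; in particular $\beta_\rho(0)=0$. For the other tracks, the bin is the number of a factor of (3).

- If $\rho_1=0$, each symbol goes to the factor that it names. A piece that $R_\rho$ sends to $i$ goes to the factor $P_i$.
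- If $\rho_1=1$, the symbols $a,p_0,\dots,p_m$ go to the factors that they name. All pieces go to $P_1$, and both symbols $P_{r+1},P_{r+2}$ go to $P_{r+1}$.

**The permutations $p_i$.** Let $d$ subtract $1$ from the name. For $1\le i\le r$, let $\tau_i$ add $\varepsilon$ to $b_i$ when $\theta\in\{1,2\}$, and fix the letter otherwise. Put $\tau_i=1$ for all other $i$. Reading $b_1\in\{0,1\}$ as an integer, define $f$ by
$$\begin{aligned}
(0,j,b,s)&\mapsto(1,j,b,s),\\
(1,j,b,s)&\mapsto\bigl(2,\ j,\ b,\ s+\beta_b(j)-\beta_b(j+1)+[j=2N-1](1-b_1)\bigr),\\
(2,j,b,s)&\mapsto(3,j,b,s),\\
(3,j,b,s)&\mapsto\bigl(0,\ j+1,\ b,\ s+[j=2N-1]\,b_1\bigr).
\end{aligned}$$
We set $p_i=\tau_i\,d\,\tau_{i+1}$ for $0\le i<m$. There are two versions of the last permutation.

- In the *plain* automaton, $p_m=d^{-m}f$.
- In the *linked* automaton, $p_m=d^{-m}f\lambda$. Here $\lambda$ permutes the $2^r$ letters $(0,0,b,0)$ in a single cycle and fixes all other letters.

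In the plain automaton, (3) therefore reads
$$w(C)=a\,(d\,\tau_1P_1\tau_1)(d\,\tau_2P_2\tau_2)\cdots(d\,\tau_mP_m\tau_m)\,d^{-m}f.\tag{5}$$
In the linked automaton there is an additional factor $\lambda$ at the end.

Informally, round $0$ collects an item. Round $1$ loads the parity vector into the buffer and uses it to move the slot. Round $2$ restores the buffer, in the manner of reversible computation [Ben73]. Round $3$ moves to the next track.

### 5.2 Simulation of the machine

Fix a configuration $C$ with parity vector $\rho$, and write $w=w(C)$.

**Claim 15.** *In both automata, $w|_{o_j}$ is the content of the item of track $j$, or $1$ if there is no item. The sections of $w$ at all other letters are trivial.*

*Proof.* Follow a letter with name $\nu$ and bit $\varepsilon$ through (5), using (1). Permutations have trivial sections, so only $a$ and the $P_i$ contribute. Before the factor $f$, the round and the slot do not change. In round $0$, the buffer does not change either. Hence only the letters $o_j$ can have a nontrivial section.

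Such a letter enters $P_i$ with name $\nu-i$. By (4), this factor contributes only if $\nu=i$. For $i\le r$, the bit on entering $P_i$ is $\varepsilon+\rho_1+\dots+\rho_{i-1}$. For $i>r$ it is $\varepsilon$, because the registers sum to zero. The state $a$ contributes only for names $\nu>m$. Comparing (4) and the definition of $a$ with the table gives the claim. ∎

**Claim 16.** *In both automata, the root permutation of $w$ depends only on $\rho$. In the plain automaton, $w$ increases the round by one, and $w^4$ preserves the buffer of each letter of round $0$. In the coordinates $j$ and $s'=s+\beta_{b+\rho}(j)$, its action on these letters is*
$$(j,s')\mapsto\bigl(j+1,\ s'+[j=2N-1]\,\kappa\bigr),\qquad \kappa=1-(b+\rho)_1+b_1,\tag{6}$$
*where the bits in $\kappa$ are read as integers.*

*Proof.* For $i\le r$, the factor $\tau_iP_i\tau_i$ adds $\rho_i$ to the bit. In rounds $1$ and $2$, it also adds $\varepsilon+(\varepsilon+\rho_i)=\rho_i$ to $b_i$, where $\varepsilon$ is the current bit. The factors $a$, $P_{r+1}$ and $P_{r+2}$ fix every letter. Over the whole product (5), the changes of name cancel, and so do the changes of bit.

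Hence $w$ first replaces $b$ by $b+[\theta\in\{1,2\}]\rho$, and then applies $f$ (followed by $\lambda$ in the linked automaton). This proves the first assertion.

Now apply the plain $w$ four times to $(0,j,b,s)$. In round $1$, the permutation $f$ sees the buffer $b+\rho$. In round $3$ it sees $b$ again. The result is
$$\bigl(0,\ j+1,\ b,\ s+\beta_{b+\rho}(j)-\beta_{b+\rho}(j+1)+[j=2N-1]\,\kappa\bigr),$$
which is (6). ∎

**Lemma 17.** *The following statements hold in both automata.*

1. *Suppose that $C$ has a successor $C'$. Then $o_0$ lies on a cycle of length at least $2$, and $\mathrm{ret}(w(C),o_0)=w(C')$. The return maps on all other cycles are trivial. In the linked automaton there is no other cycle.*
2. *Suppose that $C$ is halting. Then every cycle contains a letter whose return map lies in $\{1,a,p_0,\dots,p_m\}$. The letter and its return map can be chosen to depend only on $\rho$ and on the cycle.*

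*Proof.* We begin with the plain automaton. Every cycle meets round $0$, and all its letters of round $0$ have the same buffer $b$. If $b\neq0$, the cycle carries only trivial sections, by Claim 15. If $b=0$, the letter $o_j$ has coordinates $(j,s')=(j,\beta_\rho(j))$.

Suppose that $\rho_1=0$. Then $\kappa=1$ for every $b$. By (6), there is exactly one cycle for each $b$, and its length is $8N^2$. Starting from $o_0$, the cycle with $b=0$ visits all tracks with $s'=0$, then all tracks with $s'=1$, and so on. Its return map is thus the product of the contents of the items, taken in increasing order of bins.

The bin of $P_i$, for $i\le r$, contains the pieces routed to register $i$. Their contents are powers of $t$, with product $t^{x_i'}$. Every other factor of (3) receives just its own symbol. The return map is therefore $w(C')$.

Suppose that $\rho_1=1$. For $b=0$ we have $\kappa=0$, so there is one cycle for each value of $s'$. Its return map at $(0,0,0,s')$ is the product of the contents in bin $s'$. The bin of $P_1$ gives $t^{x_1+\dots+x_r+k-k}=1$. The bin of $P_{r+1}$ gives $e^ke^{-k}=1$. Every other bin gives $1$, $a$ or some $p_i$.

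In the linked automaton, the root permutation is the plain one followed by $\lambda$. If $\rho_1=0$, each of the $2^r$ plain cycles contains exactly one letter $(0,0,b,0)$, so $\lambda$ joins them into a single cycle. Starting from $o_0$, it runs through the former cycle with $b=0$, and then through letters with trivial sections. The return map is again $w(C')$.

If $\rho_1=1$, the permutation $\lambda$ affects only cycles with $b\ne0$ and the cycle with $b=0$ and $s'=0$. All their sections are trivial, since bin $0$ contains no item. The other cycles are unchanged. ∎

**Proposition 18.** *In both automata, $w(C)$ has finite order if and only if the run from $C$ halts. Furthermore:*

1. *in the linked automaton, $w(C)$ is level-transitive if and only if this run is infinite;*
2. *if the runs from $C$ and $\widetilde C$ halt and have the same trace, then $w(C)$ and $w(\widetilde C)$ are conjugate in every saturated group that contains $Q$.*

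*Proof.* The automorphisms $a$ and $p_i$ have finite order. By Lemmas 17 and 4(1), $w(C)$ has finite order when $C$ is halting. Backward induction extends this to every halting run.

If $C$ has a successor $C'$ and $w(C)$ has finite order, then $\mathrm{ord}(w(C))\ge2\,\mathrm{ord}(w(C'))$. This cannot continue along an infinite run.

For item 1, use induction on $n$, simultaneously for all configurations of an infinite run. Lemmas 17(1) and 4(2) give transitivity on $X^n$. If the run halts, then $w(C)$ has finite order and cannot be level-transitive.

For item 2, use induction on the common length of the runs. The two root permutations coincide, by Claim 16. If the configurations are halting, their return maps agree at the letters given by Lemma 17(2). Otherwise the return maps at $o_0$ are conjugate by induction, and those on other cycles are trivial. Lemma 4(3) applies in both cases. ∎

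### 5.3 Changing the alphabet and the group

We first move the plain automaton to an arbitrary alphabet. Call a permutation of $X$ *triangular* if it adds to each of the coordinates $\theta,\varepsilon,\nu,b,s$ a function of the preceding ones. These permutations form a group, which contains $d$, $f$, the $\tau_i$ and the root permutation of $t$.

Let $W$ be the group of automorphisms all of whose sections have triangular root permutations. It is saturated and contains the plain automaton.

**Lemma 19.** *For every alphabet $Y\supseteq\{0,1\}$, there is an injective homomorphism $\iota:W\to\mathrm{Aut}(Y^*)$ that maps $W\cap\mathrm{Pol}_1(X)$ effectively into $\mathrm{Pol}_1(Y)$.*

*Proof.* Identify $X$ with $\{0,1\}^D$ by listing the coordinates in order, each with its least significant bit first. Under a triangular permutation, the first $i$ bits of the image depend only on the first $i$ bits of the argument. Hence $W$ acts faithfully by automorphisms on $\{0,1\}^*$. Let $\iota(g)$ apply this action to the longest binary prefix of a word and leave the rest unchanged. This defines an injective homomorphism.

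The section of $\iota(g)$ at a nonbinary word is trivial. Its section at $vu$, where $v\in X^n$ and $u$ is binary of length less than $D$, is determined by $g|_v$ and $u$. It is trivial if $g|_v$ is. So $\iota$ effectively preserves being finite-state, and $\alpha_{\iota(g)}(Dn+i)\le2^i\alpha_g(n)$ for $0\le i<D$. ∎

To keep the conjugating elements inside one automaton group, we enlarge the automaton. The commutator argument below is classical, see [Neu86].

**Lemma 20.** *The plain automaton is contained in an automaton of linear activity whose group is saturated.*

*Proof.* We first check that all root permutations in $Q$ are even. The permutations $d$ and $\tau_i$ and the root permutation of $t$ ignore the slot. Each consists of $N$ identical copies of one permutation, so it is even.

The permutation $f$ first translates the slot, and then applies a permutation that ignores the slot. The translations are powers of $N$-cycles, one for each $(\theta,j,b)$. The terms involving $\beta$ cancel when summed over $j$. So the exponents add up to $\sum_b(1-b_1)+\sum_b b_1=2^r$, which is even.

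Fix three distinct letters $x,y,z$. For $\sigma\in\mathrm{Alt}(X)$, let $\bar\sigma$ have trivial root permutation, with $\bar\sigma|_x=\bar\sigma$, $\bar\sigma|_y=\sigma$, and trivial sections at the other letters. The map $\sigma\mapsto\bar\sigma$ is a homomorphism, and $\bar\sigma$ has bounded activity. Add all $\sigma$ and $\bar\sigma$ to $Q$, and let $\widehat G$ be the group of the resulting automaton. It is closed under sections.

Write $g@u$ for the automorphism that acts as $g$ below the letter $u$ and trivially elsewhere. It suffices to show that $g@u\in\widehat G$ for every state $g$ and every letter $u$. Conjugation by $\mathrm{Alt}(X)$ reduces this to one letter $u$ for each $g$.

If $\pi\in\mathrm{Alt}(X)$ fixes $y$ and sends $x$ to $z$, then
$$[\bar\sigma_1,\pi^{-1}\bar\sigma_2\pi]=[\sigma_1,\sigma_2]@y.$$
If instead $\pi$ fixes $x$ and sends $y$ to $z$, this commutator equals $\overline{[\sigma_1,\sigma_2]}@x$. As $\mathrm{Alt}(X)$ is perfect, this settles the states $\sigma$ and $\bar\sigma$, including the $p_i$.

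Next, $t$ is the product of $t@o_1$ and an even permutation. Finally, $e=(e@o_0)(t@o_1)$, and $a$ is the product of $a@o_{2(2m+2)}$ and elements of the form $p_i@u$. This settles $t$, $e$ and $a$ in turn. ∎

*Proof of Theorem 14.* Apply the construction to the machine of Proposition 13. By Proposition 18, the computable elements $g_n=w(C(n,0))$ and $h_n=w(C(n,1))$ have the following properties.

- If $n\in\mathrm{Acc}$, both have finite order, and they are conjugate in every saturated group containing $Q$.
- If $n\in\mathrm{Rej}$, then $g_n$ has finite order and $h_n$ has infinite order. In particular, they are not conjugate in any group.

For items 1 and 2, use the plain automaton. Let $G$ be generated by all sections of the $\iota(q)$ for $q\in Q$. These form an automaton of linear activity, by Lemma 19.

The element $\iota(h_n)$ has finite order for $n\in\mathrm{Acc}$ and infinite order for $n\in\mathrm{Rej}$. Since $W\cap\mathrm{Pol}_1(X)$ is saturated, $\iota(g_n)$ and $\iota(h_n)$ are conjugate in $\mathrm{Pol}_1(Y)$ for $n\in\mathrm{Acc}$. They are not conjugate in $\mathrm{Aut}(Y^*)$ for $n\in\mathrm{Rej}$. An algorithm for either problem would thus separate $\mathrm{Acc}$ from $\mathrm{Rej}$.

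For item 3, use the linked automaton. There $h_n$ is level-transitive for $n\in\mathrm{Rej}$ and is not for $n\in\mathrm{Acc}$.

For item 4, use the group $\widehat G$ of Lemma 20. There $g_n$ and $h_n$ are conjugate for $n\in\mathrm{Acc}$ and are not for $n\in\mathrm{Rej}$. ∎

## 6 Conclusion and outlook

Reading activity as a discipline on copies gives the following picture.

| Problem | Bounded activity | Activity $O(n^d)$, for any $d\ge1$ |
|---|---|---|
| Finiteness of the group of an automaton | decidable [BW21] | **decidable** |
| Order of an element | decidable [BBSZ13] | **undecidable** |
| Conjugacy in the finite-state group or in $\mathrm{Aut}(X^*)$ | decidable [BBSZ13] | **undecidable** |
| Level-transitivity of an element | decidable [BBSZ13, BW21] | **undecidable** |

**Elements and automata.** The first two rows differ because the generators of an automaton group are closed under sections. If the whole group is finite, then so is the group of its lower layers, which makes the induction of Section 3 possible. A single element gives no such control. Indeed, $w(C)$ may have finite order although it is built from $t$ and $e$, whose orders are infinite. In particular, Theorem 5 does not extend to finitely generated subgroups of $\mathrm{Pol}_1(X)$, even cyclic ones.

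**Future work.** Our arguments do not settle the finiteness problem for automata of exponential activity. They also leave open whether one can decide that the group generated by *all* states of an automaton is transitive on every level. Finally, the alphabet in Theorem 14(3) is large, whereas that problem is decidable over two letters. It would be interesting to know whether three letters already make it undecidable.

## References

[BBSZ13] I. Bondarenko, N. Bondarenko, S. Sidki, F. Zapata. On the conjugacy problem for finite-state automorphisms of regular rooted trees. *Groups Geom. Dyn.* 7, 2013.

[Ben73] C. H. Bennett. Logical reversibility of computation. *IBM J. Res. Dev.* 17, 1973.

[BGKP18] L. Bartholdi, T. Godin, I. Klimann, M. Picantin. A new hierarchy for automaton semigroups. *CIAA*, 2018.

[BM20] L. Bartholdi, I. Mitrofanov. The word and order problems for self-similar and automata groups. *Groups Geom. Dyn.* 14, 2020.

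[BW21] I. Bondarenko, J. Ph. Wächter. On orbits and the finiteness of bounded automaton groups. *Internat. J. Algebra Comput.* 31, 2021.

[DFG20] G. Douéneau-Tabot, E. Filiot, P. Gastin. Register transducers are marble transducers. *MFCS*, 2020.

[DRW] D. D'Angeli, E. Rodaro, J. Ph. Wächter. The finiteness problem for automaton semigroups of extended bounded activity. arXiv preprint.

[Gil18] P. Gillibert. An automaton group with undecidable order and Engel problems. *J. Algebra* 497, 2018.

[GNS00] R. Grigorchuk, V. Nekrashevych, V. Sushchanskii. Automata, dynamical systems, and groups. *Proc. Steklov Inst. Math.* 231, 2000.

[Neu86] P. M. Neumann. Some questions of Edjvet and Pride about infinite groups. *Illinois J. Math.* 30, 1986.

[Ros66] A. L. Rosenberg. On multi-head finite automata. *IBM J. Res. Dev.* 10, 1966.

[Sid00] S. Sidki. Automorphisms of one-rooted trees: growth, circuit structure, and acyclicity. *J. Math. Sci.* 100, 2000.

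[Ste06] B. Steinberg. Testing spherical transitivity in iterated wreath products of cyclic groups. arXiv preprint, 2006.

[ŠV12] Z. Šunić, E. Ventura. The conjugacy problem in automaton groups is not solvable. *J. Algebra* 364, 2012.

## A Proof of Lemma 4

Write $\ell_x$ for the length of the cycle of $x$.

**Item 1.** We have $g^n=1$ if and only if, for every letter $x$, the length $\ell_x$ divides $n$ and $\mathrm{ret}(g,x)^{n/\ell_x}=1$. Both assertions follow.

**Item 2.** Every orbit on $X^{n+1}$ meets $xX^n$. On this set, $g^{|X|}$ acts as $\mathrm{ret}(g,x)$, hence transitively.

**Item 3.** For the chosen letter $x$ of each cycle, take $c_x\in\Gamma$ with $\mathrm{ret}(g,x)\,c_x=c_x\,\mathrm{ret}(h,x)$. Let $c$ have trivial root permutation and sections
$$c|_{x^{g^i}}=(g^i|_x)^{-1}\,c_x\,(h^i|_x)\qquad(0\le i<\ell_x).$$
Since $\Gamma$ is saturated, $c\in\Gamma$. By the choice of $c_x$, the formula also holds for $i=\ell_x$. Using (1), we obtain $g|_y\,c|_{y^g}=c|_y\,h|_y$ for every letter $y$. The root permutations of $gc$ and $ch$ coincide as well. Hence $gc=ch$. ∎

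## B Proof of Lemma 12

Let $\mathrm{Acc}$ (resp. $\mathrm{Rej}$) be the set of $n$ such that the $n$-th program outputs $0$ (resp. $1$) on input $n$. By the usual diagonal argument, no decidable set separates them. Fix a deterministic Turing machine with a one-way infinite tape that accepts exactly $\mathrm{Acc}$, rejects exactly $\mathrm{Rej}$, and diverges elsewhere. We may assume that its initial state is not terminal.

Write its instantaneous descriptions as words, with the state inserted at the position of the head. A step changes a window of bounded length around the state, and possibly appends a blank. Encode all symbols, and a separator $\#$, by distinct nonzero binary blocks of one fixed length. Let $u_n$ encode $I_0\#$, where $I_0$ is the initial description on input $n$.

The automaton $\mathcal D$ first moves its second head past the first separator. It then repeats the following procedure, which starts with the heads at the beginnings of two consecutive words $I\#$ and $I'\#$. It reads both words and checks that $I'$ is the successor of $I$. This needs only a bounded buffer, kept in the state.

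If the check fails, $\mathcal D$ enters $\mathsf{err}$. If it succeeds and $I'$ is accepting or rejecting, $\mathcal D$ enters $\mathsf{acc}$ or $\mathsf{rej}$ accordingly. Otherwise the procedure starts again. In addition, $\mathcal D$ enters $\mathsf{err}$ as soon as either head completes a block that encodes no symbol.

Each step advances a head, and the tape ends with zeros only. Hence $\mathcal D$ always stops. On a tape with prefix $u_n$, the descriptions that it validates are the successive descriptions of the computation on $n$. It can therefore reach $\mathsf{acc}$ or $\mathsf{rej}$ only if this computation has that outcome. Conversely, it reaches that state on the code of the complete computation, followed by zeros. ∎
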